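# On the number of non-congruent simplices in the integer grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_{d,k}(N)$ be the number of congruence classes of non-degenerate $k$-simplices with vertices in $\{0,\dots,N\}^d$. We give an asymptotic formula for $D_{d,k}(N)$ for all $d$ and $k$. Its order is $N^{k(k+1)}$, $N^{d(d-1)}/\sqrt{\log N}$ or $N^{d^2}$ according as $k\le d-2$, $k=d-1$ or $k=d$. The leading constant is expressed in terms of local densities.

## 1. Introduction

A basic question in combinatorial geometry is how few different shapes a finite set of points can determine. The standard example of a set with few shapes is the integer grid. Erdős [Er] deduced from Landau's theorem on sums of two squares that the $N\times N$ grid determines $O(N^2/\sqrt{\log N})$ distances. The angular distribution of Gaussian integers of given norm ([KK], [EH]) turns this bound into an asymptotic formula. For triangles, Rudnev [Ru] showed that $n$ points in the plane determine $\gg n^2$ congruence classes of triples. Palsson and Yu [PY] showed that the number for the $N\times N$ grid lies between $(0.1558+o(1))N^4$ and $(0.1875+o(1))N^4$.

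In this paper we solve the counting problem for the grid in every dimension. Our main result (Theorem 2.1) says the following.

*The number of non-congruent $k$-simplices in $\{0,\dots,N\}^d$ is asymptotic to an explicit positive multiple of $N^{k(k+1)}$ if $k\le d-2$, of $N^{d(d-1)}/\sqrt{\log N}$ if $k=d-1$, and of $N^{d^2}$ if $k=d$.*

A simplex is determined by its Gram matrix $T$. We must therefore decide, for almost every $T$, whether ${}^tXX=T$ has an integral solution in a prescribed real region. For $k\le d-3$ there are local-global and equidistribution theorems for individual $T$ ([EV], [ELMW]), and for $(d,k)=(3,1)$ see [DS]. Schulze-Pillot [SP] studied $(d,k)=(4,2)$ on average. The main case here is $k=d-1$. In that case the stabilizer of a solution is finite, and the matrices to be counted have density zero.

We now describe the proof. In Section 3 we form the Rankin–Selberg series of the difference between a weighted representation number and its genus average. As in the computation of theta integrals by Kudla and Rallis [KR], it is a combination of Eisenstein series on $O(d,d)$. The leading poles cancel, which bounds the difference in mean square. For $k=d-1$ this saves only one logarithm. That suffices because a typical determinant has many prime factors, as in the case of Gaussian integers.

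It then remains to count the locally represented matrices. In Section 4 we use the mass formula to reduce this to local densities, in the manner of Ibukiyama and Saito [IS]. In Section 5 we sum over the determinant and show that the shapes of these matrices are equidistributed. For the latter we combine Kneser neighbours with a sieve bound of the type used by Serre [Se]. The theorems are proved in Section 6. We do not obtain error terms.

**Notation.** For a ring $R$ let $S_k(R)$ be the set of symmetric matrices of degree $k$ over $R$. Put $\kappa=k(k+1)/2$ and $T[A]={}^tATA$. On $S_k(\mathbf R)$ and $S_k(\mathbf Z_p)$ we use the measure $dT=\prod_{i\le j}dt_{ij}$, where $\mathbf Z_p$ has volume $1$.

Let $P_k\subset S_k(\mathbf R)$ be the positive definite cone, and put $\mathcal X=P_k/GL_k(\mathbf Z)$. For a function $\psi$ on $P_k$ put $\psi^\sharp(T)=\sum_{A\in GL_k(\mathbf Z)}\psi(T[A])$. The measure on $\mathcal X$ is normalized by $\int_{\mathcal X}\psi^\sharp=\int_{P_k}\psi$. We write $\sim$ for $GL_k(\mathbf Z)$-equivalence, and $e(T)$ for the order of the stabilizer of $T$.

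For a positive integer $D$, let $\omega(D)$ be the number of odd primes dividing $D$ exactly once. Implied constants may depend on $d$.

## 2. Number of simplices in the grid

Let $1\le k\le d$. Let $\mathcal B$ be the set of $X=(x_{ij})\in M_{d,k}(\mathbf R)$ such that, for every $i$, the numbers $0,x_{i1},\dots,x_{ik}$ lie in an interval of length $1$. It is a convex polytope with $0$ in its interior. An integral matrix has the form $(x_1-x_0,\dots,x_k-x_0)$ with all $x_j\in\{0,\dots,N\}^d$ if and only if it lies in $N\mathcal B$. Put
$$\mathcal G=\{{}^tXX\mid X\in\mathcal B\},\qquad \mathcal L_p=\{{}^tXX\mid X\in M_{d,k}(\mathbf Z_p)\},\qquad \mu_p=\operatorname{vol}(\mathcal L_p).$$
Put $\sigma_1=1$, and $\sigma_k=(k+1)!$ for $k\ge2$.

When $k=d$, put $\mathcal B_{\mathbf A}=\mathcal B\times M_d(\widehat{\mathbf Z})$. For $X\in\mathcal B_{\mathbf A}$ let $n(X)$ be the number of $\gamma\in O_d(\mathbf Q)$ with $\gamma X\in\mathcal B_{\mathbf A}$.

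**Theorem 2.1.** *As $N\to\infty$ the following formulas hold, and their constants are positive and finite.*

(1) *If $k\le d-2$, then*
$$D_{d,k}(N)\sim\frac{\operatorname{vol}(\mathcal G)}{\sigma_k}\prod_p\mu_p\cdot N^{k(k+1)}.$$

(2) *If $k=d-1\ge2$, then*
$$D_{d,k}(N)\sim\frac{\lambda\operatorname{vol}(\mathcal G)}{\sigma_k}\cdot\frac{N^{k(k+1)}}{\sqrt{\log N}},\qquad \lambda=\sqrt{\frac2{\pi k}}\,\prod_p\mu_p\Big(1-\frac1p\Big)^{-1/2}.$$

(3) *If $k=d\ge2$, then*
$$D_{d,d}(N)\sim\frac1{\sigma_d}\int_{\mathcal B_{\mathbf A}}\frac{dX}{n(X)}\cdot N^{d^2}.$$

**Remark.** The only non-trivial pair not listed is $(d,k)=(2,1)$, the classical case of distances. By (2), the $n$ points of a cubic grid in $\mathbf R^3$ determine $\asymp n^2/\sqrt{\log n}$ non-congruent triangles. Thus Rudnev's planar lower bound does not extend to space.

For triangles in the plane the constant has a simpler form. Regard $\mathcal B$ as a subset of $\mathbf C^2$. Let $\mathcal B_m$ be the union of the sets $g^{-1}\mathcal B$ over all Gaussian integers $g$ of norm $m$.

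**Theorem 2.2.** *We have $D_{2,2}(N)\sim cN^4$, where*
$$c=\frac1{48\,\zeta_{\mathbf Q(i)}(2)}\sum_{m\ge1}\operatorname{vol}(\mathcal B_m).$$
*Moreover*
$$0.1775\ldots=\frac3{16}\prod_{p\equiv1\ (4)}(1-p^{-2})\le c<\frac3{16}.$$

In what follows we put
$$\mathcal R_N=\{{}^tXX\mid X\in N\mathcal B\cap M_{d,k}(\mathbf Z),\ \operatorname{rank}X=k\}.$$
We denote by $\mathcal L$ the set of positive definite $T\in S_k(\mathbf Z)$ lying in every $\mathcal L_p$. These are the matrices represented by some lattice in the genus of $\mathbf Z^d$. Clearly $\mathcal R_N\subset\mathcal L\cap N^2\mathcal G$.

## 3. Rankin–Selberg series of the discrepancy

Consider the form $Q(x,y)=|x|^2-|y|^2$ on $\mathbf R^d\oplus\mathbf R^d$. Let $\Lambda$ be a lattice in this space that is odd and unimodular for $Q$. A totally isotropic $k$-plane $U$ is called rational if $U\cap\Lambda$ has rank $k$. We then write $H(U)$ for the Euclidean covolume of $U\cap\Lambda$. For a bounded function $\varphi$ on the set of totally isotropic $k$-planes, put
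$$E(\Lambda,s,\varphi)=\sum_{U\text{ rational}}\varphi(U)H(U)^{-2s},\qquad s_0=d-\frac{k+1}2 .$$

Let $\mathrm{St}=\{X\in M_{d,k}(\mathbf R)\mid{}^tXX=1_k\}$, with its invariant probability measure. The set of totally isotropic $k$-planes is $(\mathrm{St}\times\mathrm{St})/O(k)$. Put $b=1$ if $k\le d-2$, and $b=2$ if $k=d-1$.

**Proposition 3.1.** *The series $E(\Lambda,s,\varphi)$ converges absolutely for $\operatorname{Re}s>s_0$. Suppose that $k<d$ and that $\varphi$ is $O(d)\times O(d)$-finite. Then $(s-s_0)^bE(\Lambda,s,\varphi)$ continues holomorphically to a neighbourhood of $s_0$. Its value at $s_0$ is $c_0\int\varphi$, where $c_0$ depends only on $d$ and $k$.*

*Proof.* All odd unimodular lattices of signature $(d,d)$ are isometric. Hence the sums for the various $\Lambda$ are the values of a single Eisenstein series at points of $O(Q)(\mathbf R)$. This series is induced from a character of the stabilizer of an isotropic $k$-plane. For $k<d$ the stabilizer in $\mathrm{Spin}(Q)$ is a parabolic subgroup of corank $b$. Its modulus character corresponds to $H^{-(2d-k-1)}$, that is, to $s=s_0$.

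By Langlands' theory, such a series converges to the right of $s_0$ and has a pole of order at most $b$ there. The leading coefficient is a constant function, equal to a fixed multiple of the invariant integral of the section (see [La], [FMT, §2], [Pe, §6]). This proves the assertion on the identity component of $O(Q)(\mathbf R)$. The group $O(d)\times O(d)$ meets every component and preserves $\int\varphi$, so the assertion holds everywhere. ∎

For the rest of this section let $k<d$. Let $L_1=\mathbf Z^d,L_2,\dots,L_h$ be lattices in $\mathbf R^d$ representing the genus of $\mathbf Z^d$. Let $m_i$ be proportional to $1/\#O(L_i)$, with $\sum m_i=1$. For $X$ of rank $k$ put $\hat X=X({}^tXX)^{-1/2}\in\mathrm{St}$. For a function $f$ on $\mathrm{St}$ define
$$r_f(L,T)=\sum_{X\in L^k,\ {}^tXX=T}f(\hat X),\qquad r(T)=\sum_im_i\,r_1(L_i,T),$$
$$\Delta_f(T)=r_f(L_1,T)-r(T)\int f .$$

Let $\mathcal F$ be the space of real polynomial functions on $\mathrm{St}$ of degree at most some fixed number. Let $\{f_a\}$ be an orthonormal basis of $\mathcal F$, and put $\mathfrak D(T)=\sum_a\Delta_{f_a}(T)^2$. Replacing $T$ by an equivalent matrix multiplies all $\hat X$ on the right by one element of $O(k)$. So $\mathfrak D(T)$ depends only on the class of $T$. We define the Rankin–Selberg series
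$$R(s)=\sum_{T/\sim}\frac{\mathfrak D(T)}{e(T)(\det T)^s},$$
where $T$ runs over the positive definite elements of $S_k(\mathbf Z)$.

**Proposition 3.2.** *There is $\delta>0$ such that*
$$\sum_{T/\sim,\ \det T\le x}\frac{\mathfrak D(T)}{e(T)}\ll_{\mathcal F}\begin{cases}x^{s_0-\delta}&\text{if }k\le d-2,\\ x^{s_0}&\text{if }k=d-1.\end{cases}$$

*Proof.* Put $K(X,Y)=\sum_af_a(X)f_a(Y)$. This is a function on $(\mathrm{St}\times\mathrm{St})/O(k)$. Since $1\in\mathcal F$, we have $\int K=1$ and
$$\mathfrak D(T)=\sum_{\substack{X,Y\in L_1^k\\ {}^tXX={}^tYY=T}}K(\hat X,\hat Y)-2r_1(L_1,T)r(T)+r(T)^2 .$$

A pair $(X,Y)\in L_i^k\times L_j^k$ with ${}^tXX={}^tYY=T$ is a basis of a totally isotropic sublattice of $\Lambda_{ij}=L_i\oplus L_j$. The square of its covolume is $2^k\det T$. Summing first over the sublattices spanning a given plane, we obtain
$$R(s)=2^{ks}\prod_{a=0}^{k-1}\zeta(2s-a)\Big\{E(\Lambda_{11},s,K)-2\sum_jm_jE(\Lambda_{1j},s,1)+\sum_{i,j}m_im_jE(\Lambda_{ij},s,1)\Big\}.$$
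The zeta factors converge absolutely near $s_0$, because $2s_0-k+1\ge2$. By Proposition 3.1, the coefficient of $(s-s_0)^{-b}$ in the braces is $c_0(1-2+1)=0$.

If $b=1$, then $R(s)$ is holomorphic at $s_0$. Its coefficients are non-negative, so by Landau's theorem its abscissa of convergence is less than $s_0$. This proves the first case.

Let $b=2$, and write $R(s)=\sum_Dc_DD^{-s}$. For some $A\ge0$ and $0<\eta<1$, the function $R(s)-A/(s-s_0)$ is holomorphic for $|s-s_0|\le2\eta$. Put $\Phi(u)=\big(\sin(\eta u/2)/(\eta u/2)\big)^2$. For $0<\sigma<\eta$ we have
$$\sum_D\frac{c_D}{D^{s_0+\sigma}}\Phi\Big(\log\frac Dx\Big)=\frac1\eta\int_{-\eta}^{\eta}\Big(1-\frac{|t|}\eta\Big)R(s_0+\sigma+it)\,x^{it}\,dt .$$
The right side equals $A\int_0^\infty e^{-\sigma u}\Phi(u-\log x)\,du+O(1)$, which is bounded uniformly in $\sigma$ and $x$. Letting $\sigma\to0$ gives $\sum_{x/2<D\le x}c_D\ll x^{s_0}$. This proves the second case. ∎

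Let $\mathcal G^\circ$ be the set of ${}^tXX$ with $X$ of rank $k$ in the interior of $\mathcal B$. It is open, and it contains $t\mathcal G\cap P_k$ for $0<t<1$. Hence it has the same volume as $\mathcal G$.

**Corollary.** *Let $\mathcal C\subset\mathcal G^\circ$ be compact. Then there is $\delta>0$ such that*
$$\sum_{T\in(\mathcal L\cap N^2\mathcal C)\setminus\mathcal R_N}r(T)^2\ll_{\mathcal C}\begin{cases}N^{2\kappa+2k(d-k-1)-\delta}&\text{if }k\le d-2,\\ N^{2\kappa}&\text{if }k=d-1.\end{cases}$$

*Proof.* Cover $\mathcal C$ by finitely many small compact sets. We may then assume that there is a non-empty open set $O\subset\mathrm{St}$ with $XT^{1/2}\in\mathcal B$ for all $X\in O$ and $T\in\mathcal C$. By the Stone–Weierstrass theorem there is a polynomial $f$ with $\int f=1$ and $f\le0$ outside $O$. Take $\mathcal F$ containing $f$.

If $T\in N^2\mathcal C$ is not in $\mathcal R_N$, then $r_f(L_1,T)\le0$. Hence $r(T)^2\le\Delta_f(T)^2\ll\mathfrak D(T)$. Each class has $O_{\mathcal C}(1)$ elements in $N^2\mathcal C$, and $e(T)\ll1$. Since $2ks_0=2\kappa+2k(d-k-1)$, the assertion follows from Proposition 3.2. ∎

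## 4. Reduction to local densities

To use the corollary we need lower bounds for $r(T)$.

**Lemma 4.1.** (1) *Let $k=d-1$. Then $r(T)\gg2^{\omega(\det T)}$ for $T\in\mathcal L$.*

(2) *Let $k\le d-2$, let $P$ be sufficiently large, and let $A,\varepsilon>0$. Suppose that $T\in\mathcal L$ has corank at most $1$ modulo every $p>P$, and that $\operatorname{ord}_p\det T\le A$ for every $p\le P$. Then*
$$r(T)\gg_{P,A,\varepsilon}(\det T)^{(d-k-1)/2-\varepsilon}.$$

*Proof.* (1) Fix $X_0\in M_{d,k}(\mathbf Q)$ with ${}^tX_0X_0=T$. By Witt's theorem, $O_d(\mathbf Q)$ acts transitively on such matrices. The stabilizer of $X_0$ is generated by the reflection $\rho$ in the hyperplane spanned by its columns. Hence $2\sum_ir_1(L_i,T)/\#O(L_i)$ is the number of lattices $M\subset\mathbf Q^d$ in the genus that contain these columns.

Such a lattice exists because $T\in\mathcal L$, and its completions $M_p$ can be chosen independently. Let $p$ be odd with $\operatorname{ord}_p\det T=1$. If $\rho M_p=M_p$, then the intersection of $M_p$ with the hyperplane would be an orthogonal summand, and so unimodular. This would force $\operatorname{ord}_p\det T$ to be even. Thus there are at least two choices at $p$.

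(2) By Siegel's formula ([Ki, Chapter 6]), $r(T)$ is a positive constant times $(\det T)^{(d-k-1)/2}\prod_p\alpha_p(T)$, where
$$\alpha_p(T)=\lim_{a\to\infty}p^{a(\kappa-dk)}\#\{X\bmod p^a\mid{}^tXX\equiv T\}.$$
For $p\le P$, the matrix $T$ lies in one of finitely many $GL_k(\mathbf Z_p)$-classes, and $\alpha_p$ is positive on each of them.

For odd $p$, the solutions of rank $k$ modulo $p$ are smooth points. Let $p>P$ divide $\det T$. Such a solution consists of an embedding of a non-degenerate space of dimension $k-1$ and a non-zero isotropic vector in its complement. The complement has dimension at least $3$. Hence $\alpha_p(T)\ge1-O(1/p)\ge1/2$.

Let $p\nmid2\det T$. The orders of the finite orthogonal groups give $\alpha_p(T)=1+O(p^{-2})$ if $d-k\ge3$. If $d-k=2$, they give
$$\alpha_p(T)=(1+O(p^{-2}))(1-\chi(p)/p)^{-1},$$
where $\chi$ is the character of $\mathbf Q(\sqrt{-\det T})$. The assertion follows from the divisor bound and Siegel's lower bound for $L(1,\chi)$. ∎

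Now let $k=d-1\ge2$. For non-zero $D\in\mathbf Z_p$ put
$$f_p(D)=\frac{\operatorname{vol}\{T\in\mathcal L_p\mid\det T\in D\mathbf Z_p^{\times2}\}}{\operatorname{vol}(D\mathbf Z_p^{\times2})}.$$
Since $\mathcal L_p$ is stable under $GL_k(\mathbf Z_p)$, this is also the volume of $\{T\in\mathcal L_p\mid\det T=D\}$ for the form $dT/d(\det T)$. Let $v(x)=v(1)x^{(k+1)/2}$ be the volume of $\{T\in\mathcal X\mid\det T\le x\}$.

**Theorem 4.2.** *For every positive integer $D$ we have*
$$\sum_{T\in\mathcal L/\sim,\ \det T=D}\frac1{e(T)}=2v'(D)\prod_pf_p(D),$$
*where the product is taken in increasing order of $p$.*

*Proof.* If some $\mathcal L_p$ has no element of determinant $D$, both sides vanish. Assume that this is not the case. Every $T\in\mathcal L_p$ of determinant $D$ satisfies $T\perp\langle D\rangle\cong1_d$ over $\mathbf Q_p$. Hence $1_d$ represents $D$ everywhere locally, and therefore over $\mathbf Q$. The orthogonal complement of a representing vector has a Gram matrix $T_0$ of determinant $D$.

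By Witt's cancellation theorem, the elements of $\mathcal L_p$ of determinant $D$ lie in the $SL_k(\mathbf Q_p)$-orbit of $T_0$. We apply the Minkowski–Siegel mass formula to the adelic orbit of $T_0$ (see [We], [IS]). It says that the left side is the product of the local volumes $v'(D)$ and $f_p(D)$, multiplied by the ratio of Tamagawa numbers $\tau(SO(T_0))/\tau(SL_k)=2$. ∎

## 5. Locally represented matrices

### 5.1. Preliminaries

**Lemma 5.1.1.** *Let $p$ be odd and let $T\in S_k(\mathbf Z_p)$. Write $T\cong U\perp pT_1$, with $U$ unimodular and $T_1$ of degree $j$.*

(1) *If $j\le d-k-1$, then $T\in\mathcal L_p$.*

(2) *If $k=d-1$ and $\operatorname{ord}_p\det T=1$, then $T\in\mathcal L_p$ if and only if $-\det U$ is a square.*

*Proof.* The form $U$ embeds in $\mathbf Z_p^d$. The complement $W$ of any copy of $U$ is unimodular of rank $d-k+j$, and its determinant is $\det U$ up to squares. In case (1), $W$ contains $j$ hyperbolic planes, which represent every element of $S_j(\mathbf Z_p)$. In case (2), $W$ is binary. It represents a given element of order $1$ if and only if it is isotropic. ∎

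For the rest of Section 5 let $k=d-1\ge2$. There are $p^{\kappa-1}(1+O(1/p))$ symmetric matrices of corank one over $\mathbf F_p$. Each square class of $\det U$ accounts for a proportion $1/2+O(1/p)$ of them. Hence
$$\mu_p=1-\frac1{2p}+O(p^{-2}),\tag{5.1}$$
and the product defining $\lambda$ converges to a positive number. Put $c_p=\prod(1-p^{-i})$, the product being over odd $i$ with $3\le i\le k$.

**Lemma 5.1.2.** *Let $a=\operatorname{ord}_pD$.*

(1) *If $p$ is odd and $a=0$, then $f_p(D)=c_p$ for odd $k$, and*
$$f_p(D)=c_p\Big(1+\Big(\frac{(-1)^{k/2}D}p\Big)p^{-k/2}\Big)\quad\text{for even }k.$$

(2) *If $p$ is odd and $a=1$, then $f_p(D)$ is independent of $D$ and equals $1/2+O(1/p)$.*

(3) *In all cases $f_p(D)\le8(a+1)^{k-1}$.*

*Proof.* In (1) and (2) the determinant is a submersion modulo $p$ at all the matrices concerned, so it suffices to count modulo $p$. In (1), Lemma 5.1.1 gives
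$$f_p(D)=p^{1-\kappa}\,\#SL_k(\mathbf F_p)/\#SO(T)(\mathbf F_p)$$
for any $T$ of determinant $D$. This is the stated number. Assertion (2) follows from Lemma 5.1.1 and the count preceding (5.1).

For (3), let $w_k(a)$ be the volume of $\{T\in S_k(\mathbf Z_p)\mid p^a\text{ divides }\det T\}$. The determinant is an affine function of $t_{kk}$, whose slope is a determinant of degree $k-1$. Hence
$$w_k(a)\le\sum_{j\le a}w_{k-1}(j)p^{j-a}.$$
By induction $w_k(a)\le(a+1)^{k-1}p^{-a}$. Finally, $\operatorname{vol}(D\mathbf Z_p^{\times2})\ge p^{-a}/8$. ∎

### 5.2. Summation over the determinant

We use two standard consequences of the Selberg–Delange method ([Te, II.5]). Let $g$ be a multiplicative function bounded by a power of the divisor function, with $g(p)=\alpha+O(1/p)$ and $0<\alpha\le1$. Then
$$\sum_{n\le x}g(n)=\Big(\frac1{\Gamma(\alpha)}\prod_p\Big(1-\frac1p\Big)^\alpha\sum_{a\ge0}\frac{g(p^a)}{p^a}+o(1)\Big)x(\log x)^{\alpha-1}.\tag{5.2}$$
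If $\chi$ is a non-principal character of modulus at most $(\log x)^A$, the same method with Siegel's theorem gives
$$\sum_{n\le x}g(n)\chi(n)\ll_{A,B}x(\log x)^{-B}.\tag{5.3}$$

**Proposition 5.2.1.** *For fixed $z$ with $1/2\le z\le1$, there is $C_z>0$ such that*
$$\sum_{T\in\mathcal L/\sim,\ \det T\le x}\frac{z^{\omega(\det T)}}{e(T)}\sim C_z\,v(x)(\log x)^{z/2-1}.$$
*Moreover $C_1=\sqrt{2k}\,\lambda$.*

*Proof.* Let $g_p(a)$ be the mean of $f_p$ on $p^a\mathbf Z_p^\times$. Put
$$F(D)=\prod_pf_p(D),\qquad G(D)=\prod_pg_p(\operatorname{ord}_pD).$$
We claim that
$$\sum_{D\le x}(F(D)-G(D))z^{\omega(D)}\ll x/\log x.\tag{5.4}$$

By Lemma 5.1.2 we have $F=F^\flat\ell$, where
$$F^\flat(D)=\prod_{p\mid2D}f_p(D)\prod_{p\nmid2D}c_p .$$
Here $\ell=1$ for odd $k$, while for even $k$
$$\ell(D)=\sum_{n\text{ odd, squarefree}}\Big(\frac{(-1)^{k/2}D}n\Big)n^{-k/2}.$$
Both $F^\flat$ and $G$ are bounded by a constant times a power of the divisor function.

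Put $Y=(\log x)^A$ with $A$ large, and let $\ell_Y$ be the part of $\ell$ with $n\le Y$. Then
$$\sum_{D\le x}|\ell(D)-\ell_Y(D)|^2\ll x/Y.\tag{5.5}$$
This is trivial unless $k=2$. For $k=2$, the Pólya–Vinogradov inequality bounds the sum of $(\frac{-D}n)$ over odd squarefree $n\le Z$ by $O(Z^{1/2}x^{1/4}\log x)$. So the terms with $n>x^{2/3}$ contribute $O(x^{-1/12}\log x)$ to $\ell(D)$. For the terms with $Y<n\le x^{2/3}$, expand the square and sum over $D$. The diagonal gives $O(x/Y)$. The other terms give $O(x^{2/3}\log x)$, again by Pólya–Vinogradov. This proves (5.5).

Write $D=D_0D_1$, where $D_1$ is the product of the odd primes dividing $D$ exactly once. There are $O(xY^{-1/2})$ integers $D\le x$ with $D_0>Y$. By (5.5) and the Cauchy–Schwarz inequality, in proving (5.4) we may replace $\ell$ by $\ell_Y$ and assume $D_0\le Y$.

Fix $D_0$. As a function of $D_1$, the product $\prod_{p\mid2D_0}f_p(D_0D_1)$ is a linear combination of characters modulo $8D_0$. The principal character has coefficient $\prod_{p\mid2D_0}g_p(\operatorname{ord}_pD_0)$. Together with the term $n=1$ of $\ell_Y$, it gives exactly $G(D)$.

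Every other term either vanishes, because $(n,D_0)>1$, or contains a non-principal character of $D_1$ modulo $8D_0n$. By Lemma 5.1.2 (2), the estimate (5.3) applies to its sum over $D_1$. The number of these terms and their coefficients are bounded by powers of $\log x$. This proves (5.4).

Now $G(D)z^{\omega(D)}$ is a constant multiple of a function to which (5.2) applies with $\alpha=z/2$. Also $(1-1/p)\sum_ag_p(a)p^{-a}=\mu_p$. Theorem 4.2 and partial summation give the assertion, with
$$C_1=\frac2{\sqrt\pi}\prod_p\mu_p(1-1/p)^{-1/2}.\qquad∎$$

### 5.3. An upper bound sieve

Let $\mathcal P$ be a finite set of odd primes with $\sum_{p\in\mathcal P}1/p\le1$, and put $q=\prod_{p\in\mathcal P}p^2$. Let $\Psi$ be a bounded continuous function on $P_k\times S_k(\mathbf Z/q\mathbf Z)$. We call $\Psi$ a test function if it is invariant under the diagonal action of $GL_k(\mathbf Z)$ and vanishes when the first variable has large determinant. For such a function put
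$$\nu_N(\Psi)=\frac{\sqrt{\log N}}{N^{2\kappa}}\sum_{T\in\mathcal L/\sim}\frac{\Psi(N^{-2}T,T)}{e(T)},\qquad I(\Psi)=\int_{\mathcal X}q^{-\kappa}\sum_{T_0\bmod q}\Psi(T,T_0)\,dT .$$

**Lemma 5.3.1.** *There is a constant $C$, independent of $\mathcal P$, with the following properties.*

(1) *Let $N$ be large in terms of $q$, and let $\mathfrak B\subset S_k(\mathbf R)$ be a box with all sides at least $N$. Then each residue class modulo $q$ contains at most $Cq^{-\kappa}\operatorname{vol}(\mathfrak B)/\sqrt{\log N}$ elements of $\mathcal L\cap\mathfrak B$.*

(2) *For every test function $\Psi\ge0$ we have $\limsup_N\nu_N(\Psi)\le C\,I(\Psi)$.*

*Proof.* (1) By Lemma 5.1.1 (2), for odd $p$ the set $\mathcal L$ avoids a proportion $\beta_p=1/(2p)+O(p^{-2})$ of the classes modulo $p^2$. Let $u\le N^{1/4}$ be squarefree and prime to $2q$. Consider the points of $\mathfrak B$ in the given class modulo $q$ which lie in an excluded class for every $p\mid u$. Their number is
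$$q^{-\kappa}\operatorname{vol}(\mathfrak B)\prod_{p\mid u}\beta_p\cdot(1+O(qu^2/N)).$$
Selberg's sieve with the primes $p<N^{1/20}$ not dividing $2q$ gives the bound
$$O\Big(q^{-\kappa}\operatorname{vol}(\mathfrak B)\prod(1-\beta_p)\Big).$$
The product is $O((\log N)^{-1/2})$, because $\sum_{p\in\mathcal P}1/p\le1$.

(2) On a compact part of $\mathcal X$ this follows from (1), by covering with small cubes. By Mahler's criterion, it remains to treat the classes with $\det T\ll N^{2k}$ and minimum at most $\eta N^2$, where $\eta$ is small.

A Minkowski reduced matrix lies in a box
$$y_i\le t_{ii}<2y_i,\qquad |t_{ij}|\le y_i\quad(i<j),$$
where $y_1\le\dots\le y_k$ are powers of $2$ and $y_1\cdots y_k\ll\det T$. The volume of the box is $\asymp\prod y_i^{k+1-i}$. By induction on $k$, the boxes with a given $y_1$ and with $y_1\cdots y_k\le Z$ have total volume $O(y_1^{k/2}Z^{k/2})$.

Hence the boxes with $y_1<N$ contain $O(N^{2\kappa-k/2})$ integral points, which is negligible. By (1), those with $N\le y_1\le\eta N^2$ contribute $O_\Psi(\eta^{k/2})$ to $\nu_N(\Psi)$. Now let $\eta\to0$. ∎

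### 5.4. Distribution of shapes

**Theorem 5.4.1.** *For every continuous function $\psi$ on $P_k$ with compact support,*
$$\lim_{N\to\infty}\frac{\sqrt{\log N}}{N^{2\kappa}}\sum_{T\in\mathcal L}\psi(N^{-2}T)=\lambda\int_{P_k}\psi .$$

*Proof.* Put $\phi=\psi^\sharp$, so that the expression under the limit is $\nu_N(\phi)$. Let $\bar\phi(T)$ be the mean of $\phi$ over the classes with the same determinant as $T$. Proposition 5.2.1 with $z=1$ gives
$$\nu_N(\bar\phi)\to\lambda I(\bar\phi)=\lambda\int\psi .$$
So it suffices to show that $\nu_N(\phi-\bar\phi)\to0$.

For an odd prime $p$, let $\mathcal M_p$ be the $SL_k(\mathbf Z)$-orbit of the lattice $p^{-1}\mathbf Z\oplus p\mathbf Z\oplus\mathbf Z^{k-2}$. It has $p^{2k-2}(1+O(1/p))$ elements. For $M\in\mathcal M_p$, let $T[M]$ be the class of the restriction of $T$ to $M$. Let $H_p\phi(T)$ be the mean of $\phi(T[M])$ over $\mathcal M_p$. The norm of this Hecke operator on functions of mean zero tends to $0$ ([COU]). Hence
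$$\|H_p\phi-\bar\phi\|_{L^2(\mathcal X)}\to0\qquad(p\to\infty).\tag{5.6}$$

For $T_0\in S_k(\mathbf Z/p^2\mathbf Z)$, call $M$ a neighbour for $T_0$ if $p\nmid\det T_0$ and $T_0$ is integral on $M$. For the lattice displayed above, integrality means that $p^2\mid t_{11}$ and $p\mid t_{1j}$ for $j\ge3$. So a given $M$ is a neighbour for a proportion $a_p=p^{-k}(1+O(1/p))$ of the $T_0$, and $a_p$ does not depend on $M$. For a given $T_0$, the neighbours are Kneser's $p$-neighbours. They correspond to the isotropic lines modulo $p$, so there are $O(p^{k-2})$ of them. Put
$$B_p(T,T_0)=\frac1{a_p\,\#\mathcal M_p}\sum_{M\text{ a neighbour for }T_0}\big(\phi(T[M])-\phi(T)\big).$$

This test function has three properties.

- It is bounded uniformly in $p$.
- Its mean over $T_0$ is $H_p\phi-\phi$.
- We have $\nu_N(B_p)=0$ for every $N$. Indeed, the neighbour relation is symmetric and preserves the genus, and hence preserves $\mathcal L$.

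Let $\mathcal P$ consist of $J$ large primes, and put $B=J^{-1}\sum_{p\in\mathcal P}B_p$. By the Chinese remainder theorem, for fixed $T$ the functions $B_p(T,\cdot)$ are independent. All our functions are supported in a fixed set $\{\det T\le t\}$, which has finite volume in $\mathcal X$. Therefore
$$I(|B+\phi-\bar\phi|^2)\ll_\phi J^{-1}+\max_{p\in\mathcal P}\|H_p\phi-\bar\phi\|^2 .$$
On the other hand, Lemma 5.3.1 (2) gives
$$\limsup_N|\nu_N(\phi-\bar\phi)|=\limsup_N|\nu_N(B+\phi-\bar\phi)|\le C\,I(|B+\phi-\bar\phi|).$$
By the Cauchy–Schwarz inequality and (5.6), the right side can be made arbitrarily small by the choice of $\mathcal P$. ∎

## 6. Proof of the main theorems

Two ordered simplices are congruent if and only if they have the same Gram matrix. Permutations of the vertices act linearly on $S_k(\mathbf R)$ and preserve $\mathcal R_N$. This action is trivial for $k=1$ and faithful for $k\ge2$.

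For $k\ge2$, the matrices with non-trivial stabilizer lie in finitely many proper subspaces. There are $O(N^{2\kappa-2})$ of them in $\mathcal R_N$. If $k=d$ there are only $O(N^{d^2-1})$, since the corresponding $X$ lie on a fixed hypersurface. Thus $D_{d,k}(N)$ equals $\#\mathcal R_N/\sigma_k$ up to a negligible error.

**Proof of Theorem 2.1.**

(1) The symmetric matrices of corank at least $2$ form a subvariety of codimension $3$, which is empty for $k=1$. By Ekedahl's sieve [Ek], the integral matrices having corank at least $2$ modulo some $p>P$ have upper density tending to $0$ as $P\to\infty$. By Lemma 5.1.1 (1), all other matrices lie in $\mathcal L_p$ for every $p>P$. In particular $\mu_p=1-O(p^{-3})$.

The boundary of $\mathcal L_p$ lies in $\{\det T=0\}$. The set $\mathcal G$ is compact and semi-algebraic. So both have boundaries of measure zero, and we obtain
$$\#(\mathcal L\cap N^2\mathcal G)\sim\operatorname{vol}(\mathcal G)\prod_p\mu_p\cdot N^{2\kappa}.$$

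Let $\eta>0$. Choose a compact set $\mathcal C\subset\mathcal G^\circ$, then $P$, and then $A$, all sufficiently large. Then, for large $N$, all but $\eta N^{2\kappa}$ elements of $\mathcal L\cap N^2\mathcal G$ lie in $N^2\mathcal C$ and satisfy the hypotheses of Lemma 4.1 (2). For these we have $r(T)^2\gg N^{2k(d-k-1)-\delta/2}$, with $\delta$ as in the Corollary to Proposition 3.2. By that corollary, only $O(N^{2\kappa-\delta/2})$ of them lie outside $\mathcal R_N$. This proves (1).

(2) Let $\mathcal C\subset\mathcal G^\circ$ be compact. We first show that
$$\#\big((\mathcal L\cap N^2\mathcal C)\setminus\mathcal R_N\big)=o\big(N^{2\kappa}/\sqrt{\log N}\big).\tag{6.1}$$

By Proposition 5.2.1 with $z=0.9$, the number of $T\in\mathcal L\cap N^2\mathcal C$ with $\omega(\det T)\le0.45\log\log N$ is
$$\ll N^{2\kappa}(\log N)^{z/2-1-0.45\log z}\ll N^{2\kappa}(\log N)^{-0.502}.$$
For all other $T$, Lemma 4.1 (1) gives
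$$r(T)^2\gg(\log N)^{0.9\log2}\ge(\log N)^{0.62}.$$
By the Corollary to Proposition 3.2, at most $O(N^{2\kappa}(\log N)^{-0.62})$ of these lie outside $\mathcal R_N$. This proves (6.1).

Let $\eta>0$. Take a continuous $\psi$ with $0\le\psi\le1$ and compact support in $\mathcal G^\circ$, such that $\psi=1$ on an open set $\mathcal U$ with $\operatorname{vol}(\mathcal G\setminus\mathcal U)<\eta$. Theorem 5.4.1 and (6.1) give
$$\liminf_N\frac{\sqrt{\log N}}{N^{2\kappa}}\#\mathcal R_N\ge\lambda(\operatorname{vol}(\mathcal G)-\eta).$$
The compact set $\mathcal G\setminus\mathcal U$ is covered by finitely many cubes of total volume less than $2\eta$. So Theorem 5.4.1 and Lemma 5.3.1 (1) bound the corresponding upper limit by $\lambda\operatorname{vol}(\mathcal G)+2C\eta$. This proves (2).

(3) For $\gamma\in O_d(\mathbf Q)$ put $L_\gamma=\mathbf Z^d\cap\gamma^{-1}\mathbf Z^d$ and $\iota(\gamma)=[\mathbf Z^d:L_\gamma]$. The graph of $\gamma$ is a totally isotropic $d$-plane, rational for $\mathbf Z^d\oplus\mathbf Z^d$, with $H=2^{d/2}\iota(\gamma)$. Proposition 3.1 with $k=d$ therefore gives
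$$\sum_\gamma\iota(\gamma)^{-d}<\infty.$$
In particular $n(X)$ is integrable on $\mathcal B_{\mathbf A}$, so the constant in (3) is positive.

Two non-singular integral matrices have the same Gram matrix if and only if they differ by an element of $O_d(\mathbf Q)$. Hence
$$\#\mathcal R_N=\sum_X\frac1{n(N^{-1}X,X)},$$
where $X$ runs over the non-singular integral points of $N\mathcal B$.

For a finite set $\Sigma\subset O_d(\mathbf Q)$ containing $1$, define $n_\Sigma$ like $n$, but counting only $\gamma\in\Sigma$. It is determined by finitely many linear inequalities and congruences. So the sum with $n_\Sigma$ in place of $n$ is asymptotic to $N^{d^2}\int dX/n_\Sigma(X)$.

The two summands differ only if the columns of $X$ lie in $L_\gamma$ for some $\gamma\notin\Sigma$. In that case $L_\gamma$ has $d$ independent vectors of length $O(N)$. It therefore has $O(N^d/\iota(\gamma))$ vectors of length $O(N)$. Thus the two sums differ by
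$$O\Big(N^{d^2}\sum_{\gamma\notin\Sigma}\iota(\gamma)^{-d}\Big).$$
Letting $\Sigma$ increase proves (3). ∎

**Proof of Theorem 2.2.** Write a non-zero pair of Gaussian integers as $g(z,w)$ with $z,w$ coprime. Its class under rotations determines, and is determined by, the norm $m=|g|^2$ and the pair $(z,w)$ up to the four units. The class has an integral member in $N\mathcal B$ if and only if $(z,w)\in N\mathcal B_m$.

Coprime pairs have density $1/\zeta_{\mathbf Q(i)}(2)$, and $N\mathcal B_m$ contains $O(N^4/m^2)$ of them. Complex conjugation preserves $\mathcal B$ and acts freely on the non-degenerate rotation classes. By dominated convergence,
$$\#\mathcal R_N\sim\frac{N^4}{8\,\zeta_{\mathbf Q(i)}(2)}\sum_m\operatorname{vol}(\mathcal B_m).$$
Dividing by $\sigma_2=6$ gives the formula for $c$.

The set $\mathcal B$ is a product of two hexagons of area $3$, and it is stable under the units. Let $a(m)$ be the number of ideals of $\mathbf Z[i]$ of norm $m$. Then
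$$9m^{-2}\min(1,a(m))\le\operatorname{vol}(\mathcal B_m)\le9m^{-2}a(m).$$
The second inequality is strict for $m=5$, because the sets $g^{-1}\mathcal B$ overlap near $0$. Summing over $m$ gives the stated bounds. ∎
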